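\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\U}{\mathcal U}

\begin{document}
\title{On Ore-type conditions for tournament factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kierstead and Kostochka proved an Ore-type version of the Hajnal--Szemer\'edi theorem. Chang, DeBiasio, Kierstead, Wei and Yan extended it to digraphs: if $r$ divides $n$ and $d^+(x)+d^-(y)\ge 2(1-1/r)n-1$ for every missing arc $xy$ of an $n$-vertex digraph, then there is a factor consisting of transitive tournaments of order $r$. We show that, for every $r\ge4$, degree sum $2(1-1/r)n+O_r(n^{19/20})$ forces a $T$-factor for \emph{every} tournament $T$ of order $r$. More generally, it forces every $n$-vertex oriented graph whose components have at most $r$ vertices. The leading term is best possible.

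This follows from a theorem on multigraphs, in which the vertices of a bounded number of complete sets may miss twice as many edges as the minimum degree threshold allows.
\end{abstract}

\section{Introduction}

For a graph or digraph $H$, an \emph{$H$-factor} is a set of disjoint copies of $H$ that covers all vertices of the host. In 1970 Hajnal and Szemer\'edi \cite{HS} proved that an $n$-vertex graph with minimum degree at least $(1-1/r)n$ has a $K_r$-factor whenever $r$ divides $n$. In 2008 Kierstead and Kostochka \cite{KK} showed that it is enough to bound degree sums.

\begin{thm}\label{thm:KK}
Let $r$ divide $n$. If $G$ is an $n$-vertex graph with $d(x)+d(y)\ge2(1-1/r)n-1$ for all distinct nonadjacent $x,y$, then $G$ has a $K_r$-factor.
\end{thm}

We study the directed form of Theorem~\ref{thm:KK}, in which $K_r$ is replaced by a tournament. A digraph has no loops and has at most one arc in each direction between two vertices. We write $d^+(v)$ and $d^-(v)$ for the out- and in-degree of $v$, and $d(v):=d^+(v)+d^-(v)$ for its \emph{total degree}. An ordered pair $xy$ of distinct vertices that is not an arc is a \emph{missing arc}. The standard Ore-type condition for digraphs, introduced by Woodall \cite{Woo} for Hamilton cycles, is a lower bound on $d^+(x)+d^-(y)$ for all missing arcs $xy$.

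For transitive tournaments the problem is solved. Molla and Treglown \cite{MT} found the threshold asymptotically, and Chang, DeBiasio, Kierstead, Wei and Yan \cite{CDKWY} found it exactly.

\begin{thm}\label{thm:trans}
Let $r$ divide $n\ge2r$, and fix $\circ,\bullet\in\{+,-\}$. If $D$ is an $n$-vertex digraph with $d^\circ(x)+d^\bullet(y)\ge2(1-1/r)n-1$ for every missing arc $xy$, then $D$ has a factor consisting of transitive tournaments of order $r$.
\end{thm}

Their proof reduces to Theorem~\ref{thm:KK} through feedback arc sets, and so depends on transitivity. For arbitrary tournaments, the known theorems bound the degree of every vertex. Treglown \cite{Tre} showed that minimum in- and out-degree $(1-1/r)n$ suffices for large $n$. Czygrinow, DeBiasio, Molla and Treglown \cite{CDMT} strengthened this as follows. Call a set $S$ \emph{universal in $D$} if $D[S]$ contains every tournament of order $|S|$.

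\begin{thm}\label{thm:CDMT}
Let $r\ge4$, and let $n$ be a sufficiently large multiple of $r$. Every $n$-vertex digraph with minimum total degree at least $2(1-1/r)n-1$ can be partitioned into universal sets of size $r$.
\end{thm}

Woodall's condition allows linearly many vertices to fall far below this bound. For instance, delete from the complete digraph all arcs between two disjoint sets whose sizes add up to slightly less than $2n/r$. If one set is much smaller than the other, then its vertices have total degree close to $2(1-2/r)n$. Nevertheless, we prove that the threshold has the same leading term for every tournament of order $r\ge4$.

\begin{cor}[to Theorem~\ref{thm:main}]\label{cor:main}
For every $r\ge4$ there is a constant $C$ with the following property. Let $D$ be an $n$-vertex digraph that satisfies one of the conditions
\begin{enumerate}[nolistsep,leftmargin=3em]
\item[\rm(W)] $d^+(x)+d^-(y)\ge2(1-1/r)n+Cn^{19/20}$ for every missing arc $xy$;
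\item[\rm(T)] $d(x)+d(y)\ge4(1-1/r)n+2Cn^{19/20}$ for every missing arc $xy$.
\end{enumerate}
Then for all positive integers $s_1,\dots,s_m\le r$ with sum $n$, there is a partition of $V(D)$ into universal sets of sizes $s_1,\dots,s_m$.
\end{cor}

Thus $D$ contains every $n$-vertex oriented graph whose components have at most $r$ vertices. In particular, if $r$ divides $n$, then $D$ has a $T$-factor for every tournament $T$ of order $r$. The leading terms in (W) and (T) cannot be lowered.

\begin{example}\label{ex:space}
Let $n=rk$, and delete from the complete digraph all arcs inside a set $I$ of $k+1$ vertices. Every missing arc $xy$ has $d^+(x)+d^-(y)=2(1-1/r)n-2$ and $d(x)+d(y)=4(1-1/r)n-4$. A tournament contains at most one vertex of $I$, so $k$ tournaments cannot cover the digraph.
\end{example}

Of the four choices of signs in Theorem~\ref{thm:trans}, only Woodall's extends to all tournaments.

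\begin{example}\label{ex:signs}
Delete from the complete digraph all arcs entering one vertex $z$. For every missing arc $xz$, both $d^+(x)+d^+(z)$ and $d^-(x)+d^+(z)$ are at least $2n-3$. However, $z$ lies in no strongly connected tournament of order $r$. Reversing all arcs gives an example for $d^-(x)+d^-(y)$.
\end{example}

We do not determine the threshold exactly. It remains possible that, for large $n$, the term $Cn^{19/20}$ in (W) can be replaced by $-1$. Our proof also needs $r\ge4$, so it does not give the threshold for factors of cyclic triangles.

The directions of the arcs matter only in deducing Corollary~\ref{cor:main} from the main theorem. As in \cite{CKM,CDKM,CDMT}, we pass to multigraphs. A loopless multigraph is \emph{standard} if all its multiplicities are at most $2$. The \emph{defect multigraph} $F_D$ of a digraph $D$ has vertex set $V(D)$ and one edge between $x$ and $y$ for each of $xy,yx$ that is missing. A set of vertices of a standard multigraph $F$ is \emph{universal} if it is universal in every digraph $D$ with $F_D=F$. A \emph{$\U_s$-factor} of $F$ is a partition of $V(F)$ into universal sets of size $s$.

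\begin{defn}\label{def:adm}
Let $r\ge4$ and $t\ge1$ be integers, and let $0<\eta<1/r$. A vertex of an $n$-vertex standard multigraph $F=(V,E)$ is \emph{low} if its degree is at most $(2/r-\eta)n$, and \emph{high} otherwise. We say that $F$ is \emph{$(r,\eta,t)$-admissible} if
\begin{enumerate}[label=(A\arabic*),nolistsep,leftmargin=3.5em]
\item every vertex has degree at most $(4/r-\eta)n$;
\item the high vertices can be partitioned into at most $t$ independent sets; and
\item for every $A\subseteq V$, at least $\eta|A||V\setminus A|$ pairs in $A\times(V\setminus A)$ are nonadjacent.
\end{enumerate}
\end{defn}

We can now state the main theorem.

\begin{thm}\label{thm:main}
For every $r\ge4$ there is a constant $C_0$ such that every $(r,\eta,t)$-admissible multigraph on $n\ge C_0t^6\eta^{-13}$ vertices has a $\U_s$-factor for each divisor $s\le r$ of $n$.
\end{thm}

For $r\ge8$, condition (A3) follows from (A1), by counting from the smaller side of the cut. For $r=4$ it cannot be dropped.

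\begin{example}
Let $F$ be a simple complete bipartite graph whose sides have odd sizes close to $n/3$ and $2n/3$, where $4$ divides $n$. Then (A1) and (A2) hold with $r=4$, $\eta=1/10$ and $t=1$. A $4$-set that meets both sides induces $K_{1,3}$ or $C_4$. Neither is universal, since the missing arcs may form an out-star or a directed cycle. So $F$ has no $\U_4$-factor.
\end{example}

Ore-type conditions for factors of general undirected graphs were studied by K\"uhn, Osthus and Treglown \cite{KOT}. Our method is to cut $F$ into pieces of small maximum degree, so that the main theorem of \cite{CDMT} applies to each piece. The cuts come from a quadratic potential of the kind introduced by Lov\'asz \cite{Lov} and Catlin \cite{Cat}. DeBiasio \cite{DeB} recently used such a potential in a short proof of the Hajnal--Szemer\'edi theorem. We correct the sizes of the pieces using pairs of tiles that differ in one vertex, a device familiar from the work of Lo and Markstr\"om \cite{LM} and Keevash and Mycroft \cite{KM}.

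After some further notation, Section~\ref{sec:warm} treats multigraphs of small maximum degree and constructs the pieces. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Corollary~\ref{cor:main} in Section~\ref{sec:ore}.

\subsection{Additional notation}

Edges and degrees in a multigraph are counted with multiplicity, and $\Delta(F)$ is the maximum degree of $F$. We write $\|X\|$ for the number of edges inside a set $X$, and $\|v,X\|$ for the number of edges from a vertex $v$ to $X$. For disjoint sets $X,Y$, let $\|X,Y\|:=\sum_{v\in X}\|v,Y\|$. A set $X$ \emph{induces a matching} if $\Delta(F[X])\le1$; thus isolated vertices are allowed and double edges are not. We abbreviate $X\cup\{v\}$ to $X+v$, $X\setminus\{v\}$ to $X-v$, and $\{1,\dots,p\}$ to $[p]$. Throughout, $r\ge4$ is fixed.

\section{Warm-up}\label{sec:warm}

We shall construct only two kinds of universal sets by hand. Both appear in \cite{CDMT}, and we include the short verification.

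\begin{prop}\label{prop:shape}
Let $S$ be a set of vertices of a standard multigraph $F$. Suppose that $S$ induces a matching, or that $|S|\ge4$ and $F[S]$ is the disjoint union of a matching and a path with two single edges. Then $S$ is universal.
\end{prop}

\begin{proof}
Let $F_D=F$, and let $T$ be a tournament of order $|S|$. It suffices to find a bijection $\pi:S\to V(T)$ such that $\pi(y)\pi(x)$ is an arc of $T$ for each missing arc $xy$ of $D[S]$. Indeed, $\pi^{-1}$ then maps every arc of $T$ to an arc of $D$.

If $|S|\ge4$, then $T$ has a vertex of out-degree at least $2$, and hence a transitive triangle. This triangle contains every orientation of the path with two edges, so we can map the path to it, if the path is present. Each matching edge can then be mapped, in the appropriate order, to any two unused vertices. Map the isolated vertices arbitrarily.
\end{proof}

The next proposition collects the known results that we need.

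\begin{prop}\label{prop:base}
There is $n_1=n_1(r)$ such that every standard multigraph $F$ on $n\ge n_1$ vertices with $\Delta(F)\le 2n/r-1$ has a $\U_s$-factor for each divisor $s\le r$ of $n$.
\end{prop}

\begin{proof}
Form $M$ from $F$ by replacing each multiplicity $\mu$ with $2-\mu$. Then $\delta(M)\ge2(1-1/r)n-1\ge 3n/2-1$. The case $s=1$ is trivial.

\emph{Case $s\ge4$.} The multigraph form of Theorem~\ref{thm:CDMT}, proved in \cite{CDMT}, says the following. If $n$ is a sufficiently large multiple of $s$, then every standard multigraph $M$ on $n$ vertices with $\delta(M)\ge2(1-1/s)n-1$ can be partitioned into $s$-sets, each of which contains every tournament of order $s$ however $M$ is oriented. Here parallel edges receive opposite directions. Such a partition is a $\U_s$-factor of $F$.

\emph{Case $s=3$.} Czygrinow, Kierstead and Molla \cite[Section 2]{CKM}, extending a theorem of Wang \cite{Wan}, proved that every standard multigraph on $n$ vertices with minimum degree at least $(3n-3)/2$ contains $\lfloor n/3\rfloor$ disjoint triples that span at least five edges each. Each such triple spans at most one edge of $F$, and so is universal by Proposition~\ref{prop:shape}.

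\emph{Case $s=2$.} The simple graph underlying $M$ has minimum degree at least $n/2$. By Dirac's theorem it has a perfect matching, whose edges are universal pairs.
\end{proof}

Now we show that (A2) alone yields a partition of almost all vertices into pieces that satisfy the degree bound of Proposition~\ref{prop:base} with room to spare.

\begin{lem}\label{lem:split}
Let $F=(V,E)$ be $(r,\eta,t)$-admissible, let $n:=|V|$, and let $\beta>0$. There is a partition $V=X_0\cup X_1\cup\dots\cup X_p$ such that $|X_0|\le2\beta tn/\eta$ and, for all $i\in[p]$,
\[
|X_i|\ge\beta n\qquad\text{and}\qquad\Delta(F[X_i])\le\left(\frac2r-\frac\eta2\right)|X_i|.
\]
\end{lem}

\begin{proof}
Put $\theta:=2/r-\eta$, so that $0<\theta<1/2$, and define
\[
\Psi(X):=\|X\|-\frac\theta2|X|^2 .
\]
We remove pieces one at a time, and maintain the following property of the set $W$ of remaining vertices:
\begin{equation}\label{eq:inv}
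\|v,W\|\le\theta|W|\quad\text{for every low vertex }v\in W.
\end{equation}
The terms low and high always refer to the original multigraph. Thus \eqref{eq:inv} holds for $W=V$.

Suppose that $W$ contains at least $\beta tn$ high vertices. By (A2), it contains an independent set $I$ with $|I|\ge\beta n$. Choose $X\subseteq W$ with $\Psi(X)$ minimum. Then
\[
-\frac\theta2|X|^2\le\Psi(X)\le\Psi(I)=-\frac\theta2|I|^2,
\]
so $|X|\ge\beta n$. Comparing $X$ with $X-v$ and with $X+w$ gives
\begin{align*}
\|v,X\|&\le\theta\left(|X|-\tfrac12\right)&&\text{for all }v\in X,\\
\|w,X\|&\ge\theta\left(|X|+\tfrac12\right)&&\text{for all }w\in W\setminus X.
\end{align*}
By the first inequality, which applies to high vertices as well, we may take $X$ as the next piece. By the second, \eqref{eq:inv} holds for $W\setminus X$.

Eventually $W$ contains fewer than $\beta tn$ high vertices. Let $Y$ be the set of its low vertices. If $|Y|<\beta tn/\eta$, then set $X_0:=W$. Otherwise $|Y|\ge\beta n$ and $|W|\le(1+\eta)|Y|$, so \eqref{eq:inv} gives
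\[
\Delta(F[Y])\le\theta(1+\eta)|Y|\le(\theta+\eta/2)|Y|.
\]
In this case take $Y$ as the last piece, and set $X_0:=W\setminus Y$.
\end{proof}

\section{Main Theorem}\label{sec:main}

It remains to cover $X_0$ and to make the size of every piece divisible by $s$. One lemma serves both purposes. The reason is that, by (A1), a single high vertex obeys the same degree bound as two low vertices together.

\begin{lem}\label{lem:link}
Let $F=(V,E)$ be $(r,\eta,t)$-admissible with $n:=|V|>10rt/\eta$, and let $s\in[r]$. Let $U$ consist of one arbitrary vertex or of two low vertices, and let $Z\subseteq V$ satisfy $|Z|\le\eta n/4$. Then there is an $(s-1)$-set $S\subseteq V\setminus(Z\cup U)$ such that $S+u$ is universal for each $u\in U$.
\end{lem}

\begin{proof}
Set $W:=V\setminus(Z\cup U)$, and let
\[
R':=\{w\in W:\|w,U\|=0\},\qquad L:=\{w\in W:\|w,U\|=1\}.
\]
In both cases $\|U,W\|\le(4/r-\eta)n$. Hence $|L|<4n/r$ and
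\[
2|R'|+|L|\ge2|W|-\|U,W\|\ge\left(2-\frac4r+\frac\eta2\right)n-4.
\]
If $R'$ contains more than $rt$ high vertices, then by (A2) it contains an independent $(s-1)$-set, which serves as $S$. So we may assume that the set $R$ of low vertices of $R'$ satisfies
\begin{equation}\label{eq:RL}
2|R|+|L|\ge\left(2-\frac4r+\frac\eta2\right)n-4-2rt>\left(2-\frac4r\right)n+2r.
\end{equation}

Choose $J\subseteq R$ maximizing $3|J|-2\|J\|$. Deleting a vertex with at least two edges to $J$ would increase this quantity, and so would adding a vertex with at most one edge to $J$. Thus $J$ induces a matching, and every vertex of $R\setminus J$ sends at least two edges to $J$. If $|J|\ge s-1$, then any $(s-1)$-subset of $J$ serves as $S$, by Proposition~\ref{prop:shape}. So assume that $j:=|J|\le s-2$.

The vertices of $J$ are low, so
\[
\|J,L\|\le\frac{2jn}r-2(|R|-j).
\]
Let $L_0$ be the set of vertices of $L$ with no neighbor in $J$. By \eqref{eq:RL},
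\begin{equation}\label{eq:L0}
|L_0|\ge|L|+2|R|-2j-\frac{2jn}r>\frac{2n}r(r-2-j).
\end{equation}
Since $|L_0|<4n/r$, we get $j\ge r-3\ge s-3$. This leaves two cases.

\emph{Case 1}: $j=s-2$. By \eqref{eq:L0} there is $w\in L_0$. Set $S:=J+w$. For each $u\in U$, the set $S+u$ induces a matching, and so is universal.

\emph{Case 2}: $j=s-3$. Then $s=r\ge4$, and \eqref{eq:L0} gives $|L_0|>2n/r$. We claim that $L_0$ contains distinct nonadjacent vertices $w,w'$. A low vertex has fewer than $2n/r-1$ neighbors, so this holds if $L_0$ contains a low vertex. Otherwise it follows from (A2), because $|L_0|>t$.

Set $S:=J+w+w'$, and let $u\in U$. There are no edges between $J$ and $\{u,w,w'\}$, and each of $w,w'$ sends at most one edge to $u$. By Proposition~\ref{prop:shape}, $S+u$ is universal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=(V,E)$ be the given multigraph. We may assume that $s\ge2$. Put
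\[
\beta:=\frac{\eta^3}{100rt},\qquad c:=\frac{r^2}\beta,\qquad\xi:=\frac{\eta\beta^3}{16t^2}.
\]
Since $c/\xi=O_r(t^6\eta^{-13})$, a suitable choice of $C_0$ ensures that
\begin{equation}\label{eq:large}
\xi n>r+c,\qquad\eta\beta n\ge4(r+c),\qquad\beta n\ge2n_1,\qquad n>10rt/\eta.
\end{equation}
In particular $c\le\eta n/10$. Let $X_0,\dots,X_p$ be given by Lemma~\ref{lem:split}. Then
\begin{equation}\label{eq:X0}
|X_0|\le\frac{\eta^2n}{50r}\qquad\text{and}\qquad1\le p\le\frac1\beta .
\end{equation}

A \emph{tile} is a universal $s$-set. For distinct $i,j\in[p]$, an \emph{$ij$-switch} consists of two vertices $u\in X_i$ and $v\in X_j$, called its \emph{ends}, and an $(s-1)$-set $S\subseteq V\setminus(X_0\cup\{u,v\})$, called its \emph{base}, such that both $S+u$ and $S+v$ are tiles. Define a graph $\Gamma$ on $[p]$ by joining $i$ and $j$ if, for every set $Z$ of at most $c$ vertices, some $ij$-switch avoids $Z$.

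\begin{claim}\label{clm:conn}
$\Gamma$ is connected.
\end{claim}

\begin{proof}
Let $\{P,P'\}$ be a partition of $[p]$ into nonempty sets. We find an edge of $\Gamma$ between them. Put $A:=\bigcup_{i\in P}X_i$ and $A':=\bigcup_{i\in P'}X_i$, and choose notation so that $|A|\le n/2$. By (A3) and \eqref{eq:X0}, the number of nonadjacent pairs in $A\times A'$ is at least
\[
\frac{\eta|A|n}2-|A||X_0|\ge\frac{\eta\beta n^2}4 .
\]
Use (A2) to split every piece into at most $t+1\le2t$ \emph{cells}, one consisting of its low vertices and the others independent. There are at most $2t/\beta$ cells in all. So there are cells $B\subseteq X_i$ and $B'\subseteq X_j$, with $i\in P$ and $j\in P'$, such that $B\times B'$ contains at least $\xi n^2$ nonadjacent pairs.

Let $Z$ be any set of at most $c$ vertices. At most $cn$ of these pairs meet $Z$, so by \eqref{eq:large} more than $rn$ of them avoid $Z$.

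Suppose first that $B$ and $B'$ both consist of low vertices. Choose $u\in B\setminus Z$ and $v\in B'\setminus Z$. Since $|Z\cup X_0|\le\eta n/4$, Lemma~\ref{lem:link} supplies a base for the ends $u,v$ that avoids $Z\cup X_0$.

Otherwise we may assume, by symmetry, that $B$ is independent. Some $v\in B'\setminus Z$ has more than $r$ non-neighbors in $B\setminus Z$. Choose $s$ of them, call one $u$, and let $S$ consist of the others. Then $S+u$ and $S+v$ are independent, and hence universal.

In either case an $ij$-switch avoids $Z$. So $ij\in E(\Gamma)$.
\end{proof}

Fix a spanning tree $\Gamma_0$ of $\Gamma$. For each edge $ij$ of $\Gamma_0$ choose $s-1$ $ij$-switches, in such a way that all chosen switches are pairwise disjoint. This can be done greedily, because their union $Q$ has $(p-1)(s-1)(s+1)\le c$ vertices.

\begin{claim}\label{clm:cover}
There is a family $\mathcal T$ of disjoint tiles that avoids $Q$, covers $X_0$, and uses at most $\eta|X_i|/4+r$ vertices of $X_i$ for each $i\in[p]$.
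\end{claim}

\begin{proof}
We treat the vertices of $X_0$ in turn, choosing for each a tile that contains no other vertex of $X_0$. Call a piece $X_i$ \emph{crowded} if the tiles chosen so far use at least $\eta|X_i|/4$ of its vertices. These tiles and $X_0$ together contain at most $r|X_0|$ vertices. So the crowded pieces together contain at most $4r|X_0|/\eta$ vertices.

Let $Z$ be the union of $Q$, $X_0$, the chosen tiles and the crowded pieces. By \eqref{eq:X0},
\[
|Z|\le c+\frac{5r|X_0|}\eta\le\frac{\eta n}{10}+\frac{\eta n}{10}<\frac{\eta n}4 .
\]
If $x$ is the next vertex of $X_0$, then Lemma~\ref{lem:link} gives a tile $S+x$ with $S\cap Z=\emptyset$. No new tile meets a crowded piece, and the stated bound follows.
\end{proof}

\begin{claim}\label{clm:div}
One can select one of the two tiles of each switch so that, for every $i\in[p]$, the number of vertices of $X_i$ covered neither by $\mathcal T$ nor by a selected tile is divisible by $s$.
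\end{claim}

\begin{proof}
The bases are covered whichever tiles we select. So it remains to choose one end of each switch to cover. Root $\Gamma_0$, and treat its non-root vertices in order of nonincreasing distance from the root.

When we reach $i$, the only undecided switches with an end in $X_i$ are the $s-1$ switches on the edge from $i$ to its parent. We can cover the end in $X_i$ for any number from $0$ to $s-1$ of them, and cover the other end for the rest. One of these choices makes the number of uncovered vertices of $X_i$ divisible by $s$, and later choices do not affect $X_i$.

Finally, $X_0$ is covered, all tiles have size $s$, and $s$ divides $n$. So the number of uncovered vertices in the root piece is also divisible by $s$.
\end{proof}

Make the selection of Claim~\ref{clm:div}, and let $X_i'$ be the set of uncovered vertices of $X_i$. By Claim~\ref{clm:cover} and \eqref{eq:large},
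\[
|X_i'|\ge\left(1-\frac\eta4\right)|X_i|-r-c\ge\left(1-\frac\eta2\right)|X_i|\ge n_1.
\]
Since $r\ge4$ and $\eta|X_i|\ge4$, we have
\[
\frac{2|X_i'|}r-1\ge\left(\frac2r-\frac\eta4\right)|X_i|-1\ge\left(\frac2r-\frac\eta2\right)|X_i|\ge\Delta(F[X_i']).
\]
By Proposition~\ref{prop:base}, each $F[X_i']$ has a $\U_s$-factor. These factors, the family $\mathcal T$ and the selected tiles together form a $\U_s$-factor of $F$.
\end{proof}

\section{Degree sum conditions}\label{sec:ore}

In this section we prove Corollary~\ref{cor:main}. For a vertex $v$ of a digraph $D$, let $f^+(v)$ and $f^-(v)$ be the numbers of missing arcs that leave and enter $v$. Then $f(v):=f^+(v)+f^-(v)$ is the degree of $v$ in $F_D$.

\begin{defn}
An $n$-vertex digraph is \emph{$\varepsilon$-good} if one of the following holds:
\begin{align}
f^+(x)+f^-(y)&\le(2/r-\varepsilon)n&&\text{for every missing arc }xy;\label{eq:W}\\
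f(x)+f(y)&\le2(2/r-\varepsilon)n&&\text{for every missing arc }xy.\label{eq:T}
\end{align}
\end{defn}

\begin{lem}\label{lem:good}
If $0<\varepsilon<2/r$ and $D$ is $\varepsilon$-good, then $F_D$ is $(r,\varepsilon/2,\lceil2/\varepsilon\rceil)$-admissible.
\end{lem}

\begin{proof}
Put $\eta:=\varepsilon/2$. For (A3) we use the following consequence of the Cauchy--Schwarz inequality. Let $\{A,A'\}$ be a partition of $V(D)$, and let $G$ be a simple bipartite graph with these sides and $m>0$ edges. Then
\begin{equation}\label{eq:CS}
\frac1m\sum_{xy\in E(G)}\bigl(d_G(x)+d_G(y)\bigr)=\frac1m\sum_vd_G(v)^2\ge\frac m{|A|}+\frac m{|A'|}=\frac{mn}{|A||A'|}.
\end{equation}

\emph{Case 1}: \eqref{eq:W} holds. Every vertex satisfies $f^+(v),f^-(v)\le(2/r-\varepsilon)n$, which gives (A1). If $xy$ is a missing arc and $y$ is high, then
\[
f^+(y)>(2/r-\eta)n-f^-(y)\ge f^+(x)+\eta n .
\]
So high vertices with the same value of $\lfloor f^+(v)/(\eta n)\rfloor$ are nonadjacent in $F_D$. There are at most $\lceil1/\eta\rceil$ such values, which gives (A2).

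Applying \eqref{eq:CS} to the missing arcs from $A$ to $A'$ shows that there are at most $(2/r-\varepsilon)|A||A'|$ of them. The same bound holds in the other direction. As $r\ge4$, at least $2\varepsilon|A||A'|$ pairs in $A\times A'$ are nonadjacent in $F_D$. This gives (A3).

\emph{Case 2}: \eqref{eq:T} holds. Then (A1) is immediate, and no two high vertices are adjacent, so (A2) holds. By \eqref{eq:CS}, at most $(4/r-2\varepsilon)|A||A'|$ pairs in $A\times A'$ are adjacent in $F_D$. So (A3) holds.
\end{proof}

Lemma~\ref{lem:good} and Theorem~\ref{thm:main} already give factors whose tiles have equal size. A random partition allows the sizes to vary.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $C$ large in terms of $r$, and put $\varepsilon:=Cn^{-1/20}$. If $\varepsilon\ge2/r$, then each of (W) and (T) forces $D$ to have no missing arcs, and we are done. So assume that $\varepsilon<2/r$. Condition (W) implies \eqref{eq:W}, and (T) implies \eqref{eq:T}, so $D$ is $\varepsilon$-good.

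Put $\gamma:=\varepsilon/8$. For $s\in[r]$, let $N_s:=s\cdot|\{i:s_i=s\}|$, and call $s$ \emph{rare} if $N_s<\gamma n/r$. The required sets of rare sizes have at most $\gamma n$ vertices in total. By Lemma~\ref{lem:good}, we can choose them disjointly, one at a time, using Lemma~\ref{lem:link} with $\eta=\varepsilon/2$. Let $V'$ be the set of remaining vertices, so that $|V'|\ge(1-\gamma)n$.

Partition $V'$ uniformly at random into sets $V_s$ of size $N_s$, one for each $s$ that is not rare. For $v\in V'$, let $f_s^+(v)$ be the number of missing arcs from $v$ to $V_s$, and let $f_s^-(v)$ be the number from $V_s$ to $v$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, each of the at most $2rn$ inequalities
\[
f_s^\pm(v)\le\left(\frac{f^\pm(v)}{(1-\gamma)n}+\gamma\right)N_s
\]
fails with probability at most $\exp(-2\gamma^2N_s)\le\exp(-C^3n^{17/20}/(256r))$. So we may fix a partition for which they all hold. Since
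\[
\frac{2/r-\varepsilon}{1-\gamma}+2\gamma\le\frac2r-\varepsilon+3\gamma\le\frac2r-\frac\varepsilon2,
\]
each $D[V_s]$ is $(\varepsilon/2)$-good. By Lemma~\ref{lem:good}, its defect multigraph is $(r,\varepsilon/4,\lceil4/\varepsilon\rceil)$-admissible. Moreover, $s$ divides $N_s$, and for large $C$,
\[
N_s\ge\frac{\varepsilon n}{8r}=\frac{C^{20}}{8r}\,\varepsilon^{-19}\ge C_0\lceil4/\varepsilon\rceil^6(\varepsilon/4)^{-13}.
\]
By Theorem~\ref{thm:main}, each $V_s$ can be partitioned into universal $s$-sets. Together with the sets of rare sizes, these form the required partition of $V(D)$.
\end{proof}

\end{document}
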